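\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newcommand{\m}{\mathfrak m}
\newcommand{\ov}{\overline}
\newcommand{\lm}{\lambda}
\newcommand{\RR}{\ov{\mathcal R'}}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\begin{document}
\title[Good joint reductions and normal Hilbert coefficients]
{Good Joint Reductions and Normal Hilbert Coefficients:
a Short Proof of the Masuti--Verma Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{Key words: good joint reduction, normal Hilbert polynomial, mixed
multiplicity, bigraded Rees algebra, local cohomology}

\begin{abstract}
Let $I,J$ be $\m$-primary ideals in a two-dimensional analytically unramified
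Cohen-Macaulay local ring $(R,\m)$, and let $(a,b)$ be a good joint reduction
of $\{\ov{I^rJ^s}\}$. Masuti and Verma gave a numerical criterion and a
cohomological criterion for the equation
$\ov{I^{r+1}J^{s+1}}=a\ov{I^rJ^{s+1}}+b\ov{I^{r+1}J^s}$ to hold on a quadrant
$r\geq r_0$, $s\geq s_0$. We obtain the first from a length count and the
ascending chain condition over $R/(b)$, and we read the second off the
\v Cech complex. Rees's results on the normal Hilbert function of two ideals
and his mixed multiplicity theorem are not used.
\end{abstract}
\maketitle

\section{Introduction}
\noindent Throughout, $(R,\m)$ is an analytically unramified Cohen-Macaulay
local ring of dimension $2$, and $I,J$ are $\m$-primary ideals. We write
$\ov K$ for the integral closure of an ideal $K$ and $\lm$ for length. If $K$
is $\m$-primary, then by a theorem of D. Rees \cite{rees61}, $\lm(R/\ov{K^n})$
agrees for large $n$ with the {\it normal Hilbert polynomial}
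$$\ov P_K(n)=e(K)\binom{n+1}{2}-\ov e_1(K)n+\ov e_2(K),$$
where $e(K)$ is the multiplicity of $K$. By a theorem of P. B. Bhattacharya
\cite{b}, $\lm(R/I^rJ^s)$ agrees for large $r,s$ with a polynomial of total
degree $2$. Its coefficient of $rs$ is the {\it mixed multiplicity}
$e(I|J)=e_{(1,1)}(I,J)$.

Elements $a\in I$ and $b\in J$ form a {\it joint reduction} of
$\{\ov{I^rJ^s}\}$ if
\begin{equation}\label{jr}
\ov{I^{r+1}J^{s+1}}=a\ov{I^rJ^{s+1}}+b\ov{I^{r+1}J^s}
\end{equation}
for all $r,s\gg0$. The joint reduction is {\it good} if, for all $r,s\geq0$,
$$(a)\cap\ov{I^{r+1}J^s}=a\ov{I^rJ^s}\quad\mbox{and}\quad
(b)\cap\ov{I^rJ^{s+1}}=b\ov{I^rJ^s}.$$
(The definition in \cite{mv} also imposes conditions for negative exponents,
which we do not need.) Rees \cite{rees81} showed that good joint reductions
exist when $R/\m$ is infinite, and that they satisfy \eqref{jr} for all
$r,s\geq 0$ exactly when $\ov e_2(IJ)=\ov e_2(I)+\ov e_2(J)$.
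S. K. Masuti and J. K. Verma extended this to an arbitrary quadrant and related
it to the extended Rees algebra
$$\RR=\bigoplus_{r,s\in\mathbb Z}\ov{I^rJ^s}\,t_1^rt_2^s,$$
where $I^n=J^n=R$ for $n\leq0$. The purpose of this paper is to give a short
proof of their theorem.

\begin{theorem}[{\cite[Theorems 1.2 and 3.8]{mv}}]\label{main}
Let $(a,b)$ be a good joint reduction of $\{\ov{I^rJ^s}\}$ and let
$r_0,s_0\geq0$. There are integers $g_{r_0}(I,J)$ and $h_{s_0}(I,J)$ with
\begin{align*}
\lm(\ov{J^s}/\ov{I^{r_0}J^s})&=e(I|J)r_0s+g_{r_0}(I,J)\quad\mbox{for }s\gg0,\\
\lm(\ov{I^r}/\ov{I^rJ^{s_0}})&=e(I|J)rs_0+h_{s_0}(I,J)\quad\mbox{for }r\gg0,
\end{align*}
and the following conditions are equivalent:
\begin{enumerate}
\item $\ov e_2(I)+\ov e_2(J)-\ov e_2(IJ)=
\lm(R/\ov{I^{r_0}J^{s_0}})-g_{r_0}(I,J)-h_{s_0}(I,J)-r_0s_0e(I|J)$,
\item $[H^2_{(at_1,bt_2)}(\RR)]_{(r_0,s_0)}=0$,
\item $\ov{I^{r+1}J^{s+1}}=a\ov{I^rJ^{s+1}}+b\ov{I^{r+1}J^s}$ for all
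$r\geq r_0$ and $s\geq s_0$.
\end{enumerate}
\end{theorem}

The proof in \cite{mv} assumes that $R/\m$ is infinite and starts from four
results of Rees: the existence of the normal Hilbert polynomial of two ideals,
the determination of its coefficients \cite[Theorem 1.2]{rees81}, the existence
of $g_{r_0}$ and $h_{s_0}$ \cite[Lemma 1.1]{rees81}, and the mixed multiplicity
theorem \cite[Theorem 2.4]{rees84}. From these it computes the lengths of the
components of the top Koszul cohomology of $((at_1)^k,(bt_2)^k)$ for large $k$.
It then shows that this direct system stabilizes, and passes between large $k$
and $k=1$ by two inductions. Koszul complexes on powers of $a$ and $b$ are also
the method of C. D'Cruz and Masuti \cite{dm}, who treat ordinary powers. Rees's
theorem was extended to admissible filtrations in \cite{msv}, and to dimension
$3$ in \cite{mpv}, by way of a finiteness theorem for local cohomology.

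Our proof uses none of the four results and works for any residue field. Let
$d(r,s)$ be the colength of the right side of \eqref{jr} in the left side. The
main observation, Lemma \ref{finite}, is that the ascending chain condition
forces all but finitely many $d(r,s)$ to vanish. It follows that the left side
of (1) is the sum of all the $d(r,s)$, and that the right side is the sum of
those outside the quadrant. This proves that (1) and (3) are equivalent. The
equivalence of (2) and (3) involves no lengths. Apart from basic facts about
regular sequences, we quote only the two polynomials needed to state the theorem
and the computation of local cohomology by the \v Cech complex
\cite[Chapter 5]{bs}.

Some of the ingredients are known. As recounted in \cite{dm}, the modules whose
lengths are the $d(r,s)$ were introduced by Rees \cite[Lemma 2.2]{rees81}, who
expressed normal Hilbert coefficients in terms of them. The difference formula
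behind Lemma \ref{count} is a two-ideal form of C. Huneke's fundamental lemma
\cite[Lemma 2.4]{huneke}. Versions of it occur in the proof of
\cite[Theorem 3.5]{mv} and in \cite[Sections 2 and 3]{dm}, where it is also
summed along strips. The chain in Lemma \ref{finite} is modelled on the
classical construction of the blow-up of an ideal in a one-dimensional ring;
see \cite{lipman}.

In Section 2 we study the numbers $d(r,s)$ modulo $b$.

In Section 3 we prove Theorem \ref{main}.

In Section 4, which is not needed for that proof, we recover Rees's theorem and
the formula of \cite{mv} for the length of the module in (2).

Our terminology is that of \cite{bh}.

\section{Preliminary Results}
\noindent Fix a good joint reduction $(a,b)$. For $r,s\geq0$ put
$$F_{r,s}=\ov{I^rJ^s},\qquad H(r,s)=\lm(R/F_{r,s}),\qquad
d(r,s)=\lm\left(\frac{F_{r+1,s+1}}{aF_{r,s+1}+bF_{r+1,s}}\right).$$
By \eqref{jr} the ideal $(a,b)$ is $\m$-primary. As $R$ is Cohen-Macaulay,
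$a^k,b^k$ is a regular sequence in either order for every $k\geq1$. Goodness
therefore says that
\begin{equation}\label{colon}
(F_{r+1,s}:a)=F_{r,s}=(F_{r,s+1}:b)\quad\mbox{for all }r,s\geq0.
\end{equation}
Let $A=R/(b)$ and $G_{r,s}=F_{r,s+1}A$. Then $a$ is a nonzerodivisor on $A$.
By goodness $G_{r+1,s}\cong F_{r+1,s+1}/bF_{r+1,s}$, so
\begin{equation}\label{modb}
d(r,s)=\lm(G_{r+1,s}/aG_{r,s}).
\end{equation}
Finally, put
$$\mu=\lm(R/(a,b))\quad\mbox{and}\quad
S(r,s)=\sum_{0\leq i<r}\ \sum_{0\leq j<s}d(i,j).$$

\begin{lemma}\label{count}
For all $r,s\geq0$,
$$H(r,s)=H(r,0)+H(0,s)+rs\mu-S(r,s).$$
\end{lemma}
\begin{proof}
By \eqref{colon}, multiplication by $b$ embeds $R/F_{i,j}$ in $R/F_{i,j+1}$,
and the cokernel is $A/G_{i,j}$. Thus $\lm(A/G_{i,j})=H(i,j+1)-H(i,j)$. Since
$a$ is a nonzerodivisor on $A$, we have $\lm(A/aG_{i,j})=\mu+\lm(A/G_{i,j})$.
Now \eqref{modb} gives
$$d(i,j)=\mu+[H(i,j+1)-H(i,j)]-[H(i+1,j+1)-H(i+1,j)].$$
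Sum over $0\leq i<r$ and $0\leq j<s$, and use $H(0,0)=0$.
\end{proof}

\begin{lemma}\label{finite}
Only finitely many of the numbers $d(r,s)$, $r,s\geq0$, are nonzero.
\end{lemma}
\begin{proof}
Choose $N$ such that $d(r,s)=0$ whenever $r,s\geq N$. Interchanging $(I,a)$ and
$(J,b)$ interchanges $r$ and $s$, so it suffices to show that $d(r,s)=0$ for
each fixed $s$ and all $r\gg0$.

Consider the ascending chain of $A$-submodules of $A[1/a]$
$$G_{0,s}\subseteq a^{-1}G_{1,s}\subseteq a^{-2}G_{2,s}\subseteq\cdots.$$
By \eqref{modb} its successive quotients have lengths $d(0,s),d(1,s),\ldots$.
Since $J$ is $\m$-primary, $a^c\in J^N$ for some $c$. For $r\geq N$,
$$a^cG_{r,s}\subseteq G_{r,s+N}\subseteq G_{r,N}=a^{r-N}G_{N,N}
\subseteq a^{r-N}A,$$
where the equality holds by \eqref{modb} and the choice of $N$. Hence the chain
lies in the Noetherian module $a^{-c-N}A$, and so it is eventually constant.
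\end{proof}

\section{Normal Hilbert Coefficients and Local Cohomology}
\noindent By Lemma \ref{finite}, the sums $S(r,\infty)$, $S(\infty,s)$ and
$S(\infty,\infty)$ are finite, and they do not change if $\infty$ is replaced
by a large integer. We first express both sides of condition (1) in terms of
them.

\begin{proposition}\label{sides}
We have $\mu=e(I|J)$. For all $r,s\geq 0$ the integers $g_r(I,J)$ and
$h_s(I,J)$ exist, and
\begin{align*}
\ov e_2(I)+\ov e_2(J)-\ov e_2(IJ)&=S(\infty,\infty),\\
H(r,s)-g_r(I,J)-h_s(I,J)-rse(I|J)&=S(r,\infty)+S(\infty,s)-S(r,s).
\end{align*}
\end{proposition}
\begin{proof}
Let $p,q\geq1$. Lemma \ref{count} at $(pn,qn)$, for $n\gg0$, gives an identity
of polynomials in $n$:
$$\ov P_{I^pJ^q}(n)=\ov P_I(pn)+\ov P_J(qn)+pq\mu n^2-S(\infty,\infty).$$
The constant terms for $p=q=1$ give the first formula. The leading terms give
$$e(I^pJ^q)=p^2e(I)+2pq\mu+q^2e(J).$$
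On the other hand, $e(I^pJ^q)=\lim_n 2\lm(R/I^{pn}J^{qn})/n^2$ is twice the
quadratic part of Bhattacharya's polynomial, evaluated at $(p,q)$. Comparing
coefficients of $pq$ yields $\mu=e(I|J)$.

Next, by Lemma \ref{count},
$$\lm(\ov{J^s}/\ov{I^rJ^s})=H(r,s)-H(0,s)=e(I|J)rs+H(r,0)-S(r,s).$$
Taking $s\gg0$, we see that $g_r(I,J)$ exists and equals $H(r,0)-S(r,\infty)$.
By symmetry $h_s(I,J)=H(0,s)-S(\infty,s)$. Substituting these two values in
Lemma \ref{count} gives the second formula.
\end{proof}

\noindent To treat condition (2), consider the $R$-submodules
$$U_{r,s}=a^{-r}b^{-s}F_{r,s}\subseteq R[1/ab]\qquad(r,s\geq0).$$
They increase with $r$ and with $s$. Write $U_{r,\infty}$, $U_{\infty,s}$ and
$U_{\infty,\infty}$ for the corresponding unions. After division by
$a^{r+1}b^{s+1}$, equation \eqref{jr} reads
\begin{equation}\label{jrU}
U_{r+1,s+1}=U_{r,s+1}+U_{r+1,s}.
\end{equation}

\begin{lemma}\label{cech}
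For all $r,s\geq0$,
\begin{enumerate}
\item[(i)] $[H^2_{(at_1,bt_2)}(\RR)]_{(r,s)}\cong
U_{\infty,\infty}/(U_{r,\infty}+U_{\infty,s})$,
\item[(ii)] $U_{r+1,s+1}\cap(U_{r,\infty}+U_{\infty,s})=U_{r,s+1}+U_{r+1,s}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Put $x=at_1$ and $y=bt_2$. The \v Cech complex gives
$H^2_{(x,y)}(\RR)=\RR_{xy}/(\RR_y+\RR_x)$, the localizations being taken inside
$R[1/ab][t_1^{\pm1},t_2^{\pm1}]$. The elements of degree $(r,s)$ in $\RR_{xy}$
are
$$\frac{zt_1^it_2^j}{x^{i-r}y^{j-s}}=\frac{z}{a^ib^j}\,x^ry^s
\qquad(i\geq r,\ j\geq s,\ z\in F_{i,j}).$$
Those of $\RR_y$ are obtained by taking $i=r$, and those of $\RR_x$ by taking
$j=s$. Divide by $x^ry^s$.

(ii) We first check that $U_{i,\infty}\cap U_{\infty,j}=U_{i,j}$ for all
$i,j\geq0$. An element of the intersection has the form
$$\frac{u}{a^ib^{j+k}}=\frac{v}{a^{i+k}b^j}\qquad
(k\geq1,\ u\in F_{i,j+k},\ v\in F_{i+k,j}).$$
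Then $a^ku=b^kv$, so $u=b^kz$ for some $z\in R$. By \eqref{colon},
$z\in(F_{i,j+k}:b^k)=F_{i,j}$, and the element lies in $U_{i,j}$.

Now let $w=\alpha+\beta\in U_{r+1,s+1}$, with $\alpha\in U_{r,\infty}$ and
$\beta\in U_{\infty,s}$. Then
$\alpha=w-\beta\in U_{r,\infty}\cap U_{\infty,s+1}=U_{r,s+1}$, and in the same
way $\beta\in U_{r+1,s}$. The other inclusion is clear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
$(1)\Longleftrightarrow(3)$: By Proposition \ref{sides}, $g_{r_0}(I,J)$ and
$h_{s_0}(I,J)$ exist, and the left side of (1) minus the right side is
\begin{equation}\label{quadrant}
S(\infty,\infty)-S(r_0,\infty)-S(\infty,s_0)+S(r_0,s_0)
=\sum_{r\geq r_0,\ s\geq s_0}d(r,s).
\end{equation}
The summands are nonnegative, and (3) says that all of them vanish.

$(2)\Longrightarrow(3)$: Let $r\geq r_0$ and $s\geq s_0$. By Lemma
\ref{cech}(i),
$$U_{r+1,s+1}\subseteq U_{r_0,\infty}+U_{\infty,s_0}\subseteq
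U_{r,\infty}+U_{\infty,s}.$$
Hence Lemma \ref{cech}(ii) gives \eqref{jrU}.

$(3)\Longrightarrow(2)$: By Lemma \ref{cech}(i) we must show that
$U_{r,s}\subseteq U_{r_0,\infty}+U_{\infty,s_0}$ for all $r\geq r_0$ and
$s\geq s_0$. This is clear if $r=r_0$ or $s=s_0$. The remaining cases follow
from \eqref{jrU} by induction on $r+s$.
\end{proof}

\section{Application to Rees's Theorem and the Length Formula}
\noindent Since $g_0(I,J)=h_0(I,J)=0$, the case $r_0=s_0=0$ of Theorem
\ref{main} contains Rees's theorem.

\begin{corollary}[{\cite[Theorem 2.5]{rees81}}]
A good joint reduction $(a,b)$ satisfies \eqref{jr} for all $r,s\geq0$ if and
only if $\ov e_2(IJ)=\ov e_2(I)+\ov e_2(J)$.
\end{corollary}

\noindent The proof above did not require the length of the module in (2), but
Lemma \ref{cech} determines it. In view of \eqref{quadrant}, the next statement
recovers \cite[Theorem 3.7]{mv}.

\begin{corollary}\label{length}
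For all $r_0,s_0\geq0$,
$$\lm\big([H^2_{(at_1,bt_2)}(\RR)]_{(r_0,s_0)}\big)
=\sum_{r\geq r_0,\ s\geq s_0}d(r,s).$$
\end{corollary}
\begin{proof}
For $r\geq r_0$ and $s\geq s_0$ put
$V_{r,s}=U_{r_0,\infty}+U_{\infty,s}+U_{r,s+1}$. Then
$$V_{r+1,s}=V_{r,s}+U_{r+1,s+1}\quad\mbox{and}\quad
U_{r,s+1}+U_{r+1,s}\subseteq V_{r,s}\subseteq U_{r,\infty}+U_{\infty,s}.$$
By Lemma \ref{cech}(ii), $V_{r+1,s}/V_{r,s}\cong
U_{r+1,s+1}/(U_{r,s+1}+U_{r+1,s})$, which has length $d(r,s)$. Since
$\bigcup_rV_{r,s}=V_{r_0,s+1}$, we get
$\lm(V_{r_0,s+1}/V_{r_0,s})=\sum_{r\geq r_0}d(r,s)$. The chain
$\{V_{r_0,s}\}_{s\geq s_0}$ starts at $U_{r_0,\infty}+U_{\infty,s_0}$ and has
union $U_{\infty,\infty}$. Sum over $s$ and apply Lemma \ref{cech}(i).
\end{proof}

\begin{example}
Let $n\geq2$ and $R=\mathbb C[[X,Y,Z]]/(X^n+Y^n+Z^n)$, and take
$I=J=\m=(x,y,z)$. The associated graded ring of $\m$ is reduced, so the powers
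of $\m$ are integrally closed. Let $\mathfrak n$ be the maximal ideal of
$\mathbb C[[x,y]]$. Then $\m^k=\bigoplus_{i=0}^{n-1}\mathfrak n^{k-i}z^i$, where
nonpositive powers of $\mathfrak n$ are the unit ideal. It follows that $(x,y)$
is a good joint reduction, and that $d(r,s)=\max\{n-2-r-s,0\}$. Thus the
conditions of Theorem \ref{main} hold exactly when $r_0+s_0\geq n-2$. For
smaller $r_0+s_0$, Corollary \ref{length} shows that the module in (2) has
length $\binom{n-r_0-s_0}{3}$.
\end{example}

\end{document}
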